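\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RN}{{\bf R}^n}
\newcommand{\LMP}{L^m_p(\RN)}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\JS}{J^{\sharp}}
\newcommand{\JN}{\|J\|_{m,p,E}}
\newcommand{\bx}{\hspace{10mm}$\Box$}
\newcommand{\rbx}{\hspace{10mm}$\vartriangleleft$}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\centerline{\large\bf A short proof of the Whitney-type extension theorem}
\vspace*{4mm}
\centerline{\large\bf for jets of Sobolev functions}
\vspace*{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $E\subset\RN$ be a closed set and let $p>n$. Shvartsman described the
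fields of polynomials on $E$ which are Taylor fields of functions from the
Sobolev space $\LMP$. We give a short proof of his theorem. The extension is
obtained as a limit of explicit $C^\infty$-functions, namely weighted averages
of the given polynomials over a lattice, and a single pointwise estimate
controls both their norms and their behavior on $E$. The proof needs neither
Whitney cubes, nor the classical Whitney theorem, nor $A_1$-weights. The same
estimate yields the variational trace criterion. We also give a short proof of
the representation of $\LMP$ as a union of Lipschitz-type spaces.
\end{abstract}
\tableofcontents

\section{Introduction.}

Let $m\ge1$ be an integer and let $n<p<\infty$. The homogeneous Sobolev space
$\LMP$ is defined by the finiteness of the seminorm
$$
\|F\|_{\LMP}:=\|\nabla^mF\|_p,\qquad
\nabla^mF:=\Big(\sum_{|\alpha|=m}(D^\alpha F)^2\Big)^{1/2},
$$
where the derivatives are distributional and $\|\cdot\|_p$ is the norm of
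$L_p(\RN)$. Since $p>n$, each $F\in\LMP$ has a representative of class
$C^{m-1}$. We always work with this representative, and write $T_x[F]$ for its
Taylor polynomial of order $m-1$ at $x$.

Distances in $\RN$ are measured in the norm $\|x\|=\max_i|x_i|$. A cube is a
set $Q=Q(c,r)=\{x:\|x-c\|\le r\}$ with $r>0$. We put $r_Q:=r$ and
$\gamma Q:=Q(c,\gamma r)$, and write $|Q|$ for the volume of $Q$ and $\fint_Q$
for the average over $Q$.

Let $E\subset\RN$ be a non-empty closed set. A {\it jet} on $E$ is a family
$J=\{P_x:x\in E\}$ of polynomials of degree at most $m-1$. Its trace norm is
$$
\JN:=\inf\{\|F\|_{\LMP}:F\in\LMP,\ T_x[F]=P_x\ \text{for all}\ x\in E\},
$$
so that $\JN<\infty$ precisely when $J$ has an extension in $\LMP$.

For $p=\infty$ the extendable jets are described by the theorem of Whitney
\cite{W} and Glaeser \cite{G}. For $n<p<\infty$ the description is due to
Shvartsman; see \cite{Sh1} for $m=1$ and \cite{Sh2,Sh3} for arbitrary $m$. It
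involves the maximal function
\begin{equation}\label{SHARP}
\JS(x):=\max_{|\beta|\le m-1}\ \sup_{y,z\in E,\ y\ne z}\
\frac{|D^\beta(P_y-P_z)(y)|}{\|x-y\|^{m-|\beta|}+\|x-z\|^{m-|\beta|}},
\qquad x\in\RN .
\end{equation}
(Here and below $\sup\emptyset=0$. The function $\JS$ is lower semicontinuous,
hence measurable.) Our main purpose is to give a simple proof of the following

\begin{theorem}[{\cite[Theorem 1.8]{Sh2}}]\label{JET}
Let $m\ge1$, $n<p<\infty$, and let $J$ be a jet on a closed set $E\subset\RN$.
Then $J$ has an extension in $\LMP$ if and only if $\JS\in L_p(\RN)$. Moreover,
$$
\JN\sim\|\JS\|_p
$$
with constants depending only on $n,m$ and $p$.
\end{theorem}

In \cite{Sh2} the right-hand side is written as the sum over $\beta$ of the
$L_p$-norms of the suprema in \eqref{SHARP}. That sum lies between $\|\JS\|_p$
and $C(n,m)\|\JS\|_p$. The case $m=1$ is the trace criterion
\cite[Theorem 1.5]{Sh2}.

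The proof in \cite{Sh2} has three stages. One shows that $A_1$-weights generate
metrics on $\RN$; one represents $\LMP$ as a union of Lipschitz-type spaces
with respect to these metrics; and one proves an extension theorem for each of
these spaces. The last stage uses Whitney's covering, his $C^m$-extension
theorem, and an analysis of four possible positions of a pair of points
relative to $E$. The later paper \cite{Sh3} is based on the same
representation.

We bypass all three stages. The idea is to replace Whitney's length scale
$\dist(x,E)$ by $\ve+\frac14\dist(x,E)$. This scale is bounded below, which has
two consequences. First, no covering has to be constructed: we place a bump
function at {\it every} point of the lattice $\ve{\bf Z}^n$. The overlap of the
bumps may be unbounded, but it cancels when we divide by their sum. Second, the
resulting function $F_\ve$ is smooth on {\it all} of $\RN$, so nothing has to
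be glued along $E$. Leibniz's rule gives $\nabla^mF_\ve\le C\JS$ everywhere,
and it remains to let $\ve\to0$. The whole proof is contained in Section 2.

The same functions $F_\ve$ give the variational form of the criterion. For
$\gamma\ge1$ let
\begin{equation}\label{VAR-D}
V_\gamma(J):=\sup\bigg\{\sum_{i}\ \sum_{|\beta|\le m-1}
\frac{|D^\beta(P_{x_i}-P_{y_i})(x_i)|^p}{(\diam Q_i)^{(m-|\beta|)p-n}}
\bigg\}^{1/p},
\end{equation}
where $\{Q_i\}$ runs over the finite families of pairwise disjoint cubes and
$x_i,y_i\in E\cap\gamma Q_i$. Let $V^*_\gamma(J)$ be the same supremum under
the further restriction $\diam Q_i\le\gamma\|x_i-y_i\|$. (With this restriction
$\diam Q_i$ and $\|x_i-y_i\|$ are comparable.)

\begin{theorem}[{\cite[Theorem 5.11]{Sh2}, \cite[Theorem 1.3]{Sh3}}]\label{VAR}
In the setting of Theorem \ref{JET}, for every $\gamma\ge14$,
$$
\JN\sim V_\gamma(J)\sim V^*_\gamma(J)
$$
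with constants depending only on $n,m,p$ and $\gamma$.
\end{theorem}

The statement about $V_\gamma$ is proved in \cite{Sh2} with $\gamma=10^4$. The
statement about $V^*_\gamma$, with some absolute constant $\gamma$, is the main
result of \cite{Sh3}. We prove both in Section 3.

The representation of $\LMP$ is thus not needed for extension purposes. It is,
however, the other main result of \cite{Sh2}, and it too has a short proof.
Given a non-negative $h\in L_{q,loc}(\RN)$, put $Q_{xy}:=Q(x,\|x-y\|)$ and
$$
\delta_q(x,y:h):=\|x-y\|\Big(\fint_{Q_{xy}}h^q\Big)^{1/q},\qquad
d_q(x,y:h):=\inf\sum_{i=0}^{k-1}\delta_q(x_i,x_{i+1}:h).
$$
Here $\delta_q(x,x:h):=0$, and the infimum is over all finite chains
$x_0=x,x_1,\dots,x_k=y$. For a weight $w$ let $\|w\|_{A_1}$ be the least
$\lambda\ge0$ such that $\fint_Qw\le\lambda\essinf_Qw$ for all cubes $Q$.

\begin{theorem}[{\cite[Theorems 1.1, 1.4 and 5.3]{Sh2}}]\label{REP}
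Let $m\ge1$ and $n\le q<p<\infty$.

(a). If $\|h^q\|_{A_1}<\infty$, then for all $x,y\in\RN$
$$
d_q(x,y:h)\le\delta_q(x,y:h)\le2\,\|h^q\|_{A_1}^{1/q}\,d_q(x,y:h).
$$

(b). There is a constant $\eta=\eta(n,p,q)$ with the following property. A
function $F\in C^{m-1}(\RN)$ lies in $\LMP$ if and only if
\begin{equation}\label{LIP}
|D^\beta F(x)-D^\beta F(y)|\le d_q(x,y:h),\qquad x,y\in\RN,\ \ |\beta|=m-1,
\end{equation}
for some non-negative $h\in L_p(\RN)$ with $\|h^q\|_{A_1}\le\eta$. Moreover,
$\|F\|_{\LMP}\sim\inf\|h\|_p$ with constants depending only on $n,m,p$ and $q$.
\end{theorem}

For $q=n$ the equivalence in part (a) goes back to David and Semmes \cite{DS}.
Theorem \ref{REP} is proved in Section 4, independently of the other two
theorems.

\begin{remark}{\em Let us indicate what is borrowed. Averaging the polynomials
attached to nearby points of $E$, and subtracting one of them before
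differentiating, are Whitney's ideas \cite{W}; see also \cite[Chapter VI]{St}.
Interpolation by normalized weights is known as Shepard's method \cite{Sp}, and
bump functions of slowly varying radius are treated in \cite[Section 1.4]{Ho}.
Extension formulas without Whitney cubes were given by Gudayol \cite{Gu}, for
Lipschitz and Besov spaces, and by Kratsios and Zimmermann \cite{KZ}, for
finite sets and $p=\infty$. Both rely on a doubling measure on $E$, which we do
not need. Fefferman, Israel and Luli \cite{FIL} also reach arbitrary sets by a
limiting argument, in their case from finite subsets. Our proofs of the
necessity in Theorems \ref{JET} and \ref{VAR} are the usual maximal function
arguments, as in \cite{Sh2}. Further sources are named in Sections 3
and~4.\rbx}
\end{remark}

\section{Smooth approximate extensions: a proof of Theorem \ref{JET}.}

By $C$ we denote constants, possibly different at each occurrence, which depend
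only on the parameters listed in the theorem being proved. We write
$\Mc[g](x):=\sup_{Q\ni x}\fint_Q|g|$.

Besides standard compactness arguments we use two classical results. The first
is the Hardy--Littlewood theorem: $\Mc$ is bounded on $L_t(\RN)$ for $t>1$. The
second is the Sobolev--Poincar\'e inequality: if $n<s\le p$ and $F\in\LMP$,
then for every cube $Q$, all $y,z\in Q$ and all $|\beta|\le m-1$,
\begin{equation}\label{SP}
|D^\beta(F-T_z[F])(y)|\le C(n,m,s)\,r_Q^{\,m-|\beta|}
\Big(\fint_Q(\nabla^mF)^s\Big)^{1/s}.
\end{equation}
For $|\beta|=m-1$ this is Morrey's inequality, see, e.g., \cite{M}; the other
cases follow from it by Taylor's formula.

For $y,z\in E$ and $r>0$ we put
$$
\Delta_r(y,z):=\max_{|\beta|\le m-1}r^{|\beta|-m}\,|D^\beta(P_y-P_z)(y)|.
$$

\subsection{The functions $F_\ve$.}

Fix a non-negative function $\varphi\in C^\infty(\RN)$ which equals $1$ on
$Q(0,1)$ and vanishes outside $Q(0,2)$. Given $\ve>0$, let
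$$
\Lambda:=\ve{\bf Z}^n,\qquad r(x):=\ve+\tfrac14\dist(x,E).
$$
Thus $|r(x)-r(y)|\le\frac14\|x-y\|$. For each $v\in\Lambda$ choose a point
\begin{equation}\label{AV}
a_v\in E\quad\text{such that}\quad\|v-a_v\|\le5r(v);
\end{equation}
for instance, a point of $E$ nearest to $v$. We define
$$
\varphi_v(x):=\varphi\Big(\frac{x-v}{r(v)}\Big),\qquad
S:=\sum_{v\in\Lambda}\varphi_v,\qquad
F_\ve:=\frac1S\sum_{v\in\Lambda}\varphi_v\,P_{a_v}.
$$

Let us check that this makes sense. Fix $x\in\RN$ and write $r=r(x)$. The
function $\varphi_v$ vanishes near $x$ unless $v$ belongs to
$$
\Lambda(x):=\{v\in\Lambda:\|x-v\|\le2r(v)\}.
$$
For $v\in\Lambda(x)$ we have $|r-r(v)|\le r(v)/2$, and therefore
\begin{equation}\label{GEO}
\tfrac23r\le r(v)\le2r,\qquad\|x-v\|\le4r,\qquad\|x-a_v\|\le14r.
\end{equation}
In particular, the sums above are locally finite. Since $r\ge\ve$, the set
$\Lambda(x)$ has at most $(9r/\ve)^n$ points, while the cube $Q(x,r/2)$
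contains at least $(r/(2\ve))^n$ points $v\in\Lambda$. Each of the latter has
$r(v)\ge\frac78r\ge\|x-v\|$, so that $\varphi_v(x)=1$. Hence
$S(x)\ge(r/(2\ve))^n$. It follows that $F_\ve\in C^\infty(\RN)$ and that
\begin{equation}\label{PHI}
\sum_{v\in\Lambda}|D^\beta\varphi_v(x)|\le Cr^{-|\beta|}(9r/\ve)^n
\le Cr^{-|\beta|}S(x),\qquad|\beta|\le m.
\end{equation}

\begin{lemma}\label{KEY}
Let $x\in\RN$, $r=r(x)$ and $b\in E$. Then for all $|\alpha|\le m$
$$
|D^\alpha(F_\ve-P_b)(x)|\le C(n,m)\,r^{m-|\alpha|}
\max_{v\in\Lambda(x)}\Delta_r(a_v,b).
$$
\end{lemma}

{\it Proof.} Denote the maximum by $A$, and let $v\in\Lambda(x)$. We expand the
polynomial $P_{a_v}-P_b$ about the point $a_v$. Since $\|x-a_v\|\le14r$, we get
$$
|D^\beta(P_{a_v}-P_b)(x)|\le CA\,r^{m-|\beta|},\qquad|\beta|\le m
$$
(for $|\beta|=m$ the left-hand side is zero). Let $G:=F_\ve-P_b$. Then
$SG=\sum_v\varphi_v\,(P_{a_v}-P_b)$, so that, by Leibniz's rule and
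\eqref{PHI},
$$
|D^\alpha(SG)(x)|\le CA\,r^{m-|\alpha|}S(x).
$$
On the other hand,
$$
S\,D^\alpha G=D^\alpha(SG)-\sum_{\beta\le\alpha,\ \beta\ne\alpha}
\binom{\alpha}{\beta}D^{\alpha-\beta}S\cdot D^\beta G,
$$
and $|D^{\alpha-\beta}S(x)|\le Cr^{|\beta|-|\alpha|}S(x)$ by \eqref{PHI}.
Dividing by $S(x)$, we obtain $|D^\alpha G(x)|\le CA\,r^{m-|\alpha|}$ by
induction on $|\alpha|$.\bx

\begin{lemma}\label{LIM}
Let $\lambda<\infty$. Suppose that

(i). $\|\nabla^mF_\ve\|_p\le\lambda$ for all $\ve>0$;

(ii). $D^\alpha(F_\ve-P_x)(x)\to0$ as $\ve\to0$, for all $x\in E$ and
$|\alpha|\le m-1$.

\noindent Then $\JN\le\lambda$.
\end{lemma}

{\it Proof.} Fix $z\in E$. By (ii), $T_z[F_{1/k}]\to P_z$ as $k\to\infty$.
Hence, by (i) and \eqref{SP} with $s=p$, the derivatives of $F_{1/k}$ of order
at most $m-1$ are bounded on each cube, and those of order $m-1$ satisfy a
H\"older condition with exponent $1-n/p$, uniformly in $k$. By the
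Arzel\`a--Ascoli theorem, a subsequence converges in $C^{m-1}$ on every cube to
a function $F$. By (ii), $T_x[F]=P_x$ for all $x\in E$. Along this subsequence
the derivatives of order $m$ converge as distributions and are bounded in
$L_p(\RN)$. They therefore converge weakly in $L_p(\RN)$, and
$\|\nabla^mF\|_p\le\lambda$.\bx

\subsection{Proof of Theorem \ref{JET}.}

{\it (Necessity.)} Let $F\in\LMP$ be an extension of $J$ and let $s:=(n+p)/2$.
Given $x\in\RN$ and distinct $y,z\in E$, apply \eqref{SP} to the cube
$Q(x,\max\{\|x-y\|,\|x-z\|\})$. Since $D^\beta F(y)=D^\beta P_y(y)$ and
$T_z[F]=P_z$, this gives
$$
\JS(x)\le C\,\Mc[(\nabla^mF)^s](x)^{1/s}.
$$
As $p/s>1$, the Hardy--Littlewood theorem yields
$\|\JS\|_p\le C\|\nabla^mF\|_p$.

\medskip
{\it (Sufficiency.)} Let $\JS\in L_p(\RN)$. Let $Q$ be a cube and let
$y,z\in E\cap\gamma Q$. Every $u\in Q$ is within distance $(\gamma+1)r_Q$ of
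both $y$ and $z$, so definition \eqref{SHARP} gives
\begin{equation}\label{DJ}
\Delta_{r_Q}(y,z)\le2(\gamma+1)^m\inf_{u\in Q}\JS(u).
\end{equation}
Given $x\in\RN$, let $b$ be a point of $E$ nearest to $x$, and let
$Q=Q(x,r(x))$. The cube $14Q$ contains $b$ and, by \eqref{GEO}, all the points
$a_v$ with $v\in\Lambda(x)$. Hence, by Lemma \ref{KEY} and \eqref{DJ},
\begin{equation}\label{PW}
|D^\alpha(F_\ve-P_b)(x)|\le C\,r(x)^{m-|\alpha|}\inf_{Q(x,r(x))}\JS,
\qquad|\alpha|\le m.
\end{equation}

If $|\alpha|=m$, then $D^\alpha P_b=0$, and \eqref{PW} shows that
$\nabla^mF_\ve\le C\JS$ on $\RN$. This gives condition (i) of Lemma \ref{LIM}
with $\lambda=C\|\JS\|_p$.

If $x\in E$ and $|\alpha|\le m-1$, then $b=x$ and $r(x)=\ve$, and \eqref{PW}
shows that
$$
|D^\alpha(F_\ve-P_x)(x)|\le C\ve^{m-|\alpha|}
\Big(\fint_{Q(x,\ve)}(\JS)^p\Big)^{1/p}
\le C\ve^{m-|\alpha|-n/p}\,\|\JS\|_p .
$$
Since $p>n$, this gives condition (ii). Thus $\JN\le C\|\JS\|_p$, and Theorem
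\ref{JET} follows.\bx

\begin{remark}{\em The maps $J\mapsto F_\ve$ are linear and do not depend on
$p$. In Lemma \ref{LIM} one may take the limit of the precompact sequence
$\{F_{1/k}\}$ along a fixed free ultrafilter. This produces one {\it linear}
extension operator which is bounded for every $p\in(n,\infty)$. It is shown in
\cite{Sh2} that Whitney's original operator also has this property. That fact
is not part of Theorem \ref{JET}, and we do not reprove it.\rbx}
\end{remark}

\section{The variational criterion: a proof of Theorem \ref{VAR}.}

{\it (Necessity.)} The inner sum in \eqref{VAR-D} is comparable to
$|Q_i|\,\Delta_{r_{Q_i}}(x_i,y_i)^p$. By \eqref{DJ}, this is at most
$C\int_{Q_i}(\JS)^p$. The cubes $Q_i$ are disjoint, so that
$$
V^*_\gamma(J)\le V_\gamma(J)\le C\|\JS\|_p\le C\JN.
$$

{\it (Sufficiency.)} Let $V:=V^*_\gamma(J)<\infty$. We verify the conditions of
Lemma \ref{LIM} with $\lambda=CV$ for a special choice of the points $a_v$. The
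idea of replacing nearest points by well separated ones is taken from
\cite{Sh3}, where it is carried out by means of ``lacunae'' of Whitney cubes.
Here there is a smallest scale $\ve$, and the standard construction of nested
nets is enough.

\smallskip
{\it Step 1. The choice of $a_v$.} Let $E_{-1}:=E$. For $k\ge0$ let $E_k$ be a
maximal subset of $E_{k-1}$ whose points are at mutual distances at least
$2^{k-1}\ve$. By maximality, every point of $E$ is within distance
$\sum_{j=0}^k2^{j-1}\ve<2^k\ve$ of a point of $E_k$. For $v\in\Lambda$ define
$k(v)\ge0$ by $2^{k(v)}\ve\le r(v)<2^{k(v)+1}\ve$, and choose $a_v\in E_{k(v)}$
with $\|v-a_v\|\le\dist(v,E)+r(v)$. Then \eqref{AV} holds.

Let $v,w\in\Lambda(x)$ with, say, $k(v)\le k(w)$. Both $a_v$ and $a_w$ lie in
$E_{k(v)}$. Hence, by \eqref{GEO},
\begin{equation}\label{SEP}
\text{either}\quad a_v=a_w\quad\text{or}\quad
\|a_v-a_w\|\ge2^{k(v)-1}\ve>r(v)/4\ge r(x)/6.
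\end{equation}

{\it Step 2. Condition (i).} Let $g:=\nabla^mF_\ve$ and $Q_x:=Q(x,r(x))$.
Applying Lemma \ref{KEY} with $b=a_w$ for some $w\in\Lambda(x)$, we find
$v\in\Lambda(x)$ such that $g(x)\le C\Delta_{r(x)}(a_v,a_w)$. By \eqref{GEO},
$a_v,a_w\in14Q_x$. If $g(x)>0$, then $a_v\ne a_w$, and \eqref{SEP} gives
$\diam Q_x\le12\|a_v-a_w\|$. So the definition of $V$ implies that
\begin{equation}\label{SUM}
\sum_i|Q_{z_i}|\,g(z_i)^p\le CV^p
\end{equation}
for every finite family of pairwise disjoint cubes $Q_{z_i}$.

Fix a cube $K$. Choose points $z_1,z_2,\dots$ successively, where $z_i$ is a
maximum point of the continuous function $g$ on the compact set
$$
K_i:=\{x\in K:\|x-z_j\|\ge3r(z_j)\ \text{for all}\ j<i\}.
$$
Since $r\ge\ve$, the set $K_i$ becomes empty after finitely many steps. For
$j<i$,
$$
r(z_i)+r(z_j)\le2r(z_j)+\tfrac14\|z_i-z_j\|\le\tfrac{11}{12}\|z_i-z_j\|,
$$
so the cubes $Q_{z_i}$ are pairwise disjoint. The sets $K_i\setminus K_{i+1}$
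cover $K$; the $i$-th of them lies in $3Q_{z_i}$, and $g\le g(z_i)$ on it.
Hence, by \eqref{SUM},
$$
\int_Kg^p\le3^n\sum_i|Q_{z_i}|\,g(z_i)^p\le CV^p.
$$
As $K$ is arbitrary, $\|\nabla^mF_\ve\|_p\le CV$.

\smallskip
{\it Step 3. Condition (ii).} Let $x\in E$, $v\in\Lambda(x)$ and
$t:=\|a_v-x\|$. By \eqref{GEO}, $t\le14\ve$. If $t>0$, the single cube $Q(x,t)$
with the points $a_v,x$ is admissible in the definition of $V$. Therefore
$$
|D^\beta(P_{a_v}-P_x)(a_v)|\le V(2t)^{m-|\beta|-n/p}
\le CV\ve^{m-|\beta|-n/p},\qquad|\beta|\le m-1.
$$
Thus $\Delta_\ve(a_v,x)\le CV\ve^{-n/p}$, which is trivially true for $t=0$ as
well. For $|\alpha|\le m-1$, Lemma \ref{KEY} with $b=x$ now gives
$$
|D^\alpha(F_\ve-P_x)(x)|\le CV\ve^{m-|\alpha|-n/p}\to0\quad\text{as}\ \ve\to0.
$$

By Lemma \ref{LIM}, $\JN\le CV$, and Theorem \ref{VAR} follows.\bx

\section{Metrics generated by $A_1$-weights: a proof of Theorem \ref{REP}.}

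\subsection{Proof of part (a).}

The first inequality is obtained from the chain $x_0=x$, $x_1=y$. In proving
the second we may assume that $R:=\|x-y\|>0$ and that $h$ is not zero almost
everywhere. Then $A:=\|h^q\|_{A_1}^{1/q}\ge1$. Let
$$
\mu(Q):=r_Q\Big(\fint_Qh^q\Big)^{1/q}
=2^{-n/q}\,r_Q^{\,1-n/q}\Big(\int_Qh^q\Big)^{1/q}.
$$
We use two properties of $\mu$ which also appear in \cite[Section 2.2]{Sh2}.
Let $Q\subset K$ be cubes. Since $q\ge n$, we have $\mu(Q)\le\mu(K)$; and by
the $A_1$-condition, $\mu(K)/r_K\le A\,\mu(Q)/r_Q$. Consequently,
\begin{equation}\label{MU}
A\,\mu(Q(z,t))\ge\min\Big\{1,\frac{t}{2R}\Big\}\,\mu(Q(z,2R)),
\qquad z\in\RN,\ t>0.
\end{equation}

Consider a chain $x_0=x,\dots,x_k=y$ and put $t_i:=\|x_i-x_{i+1}\|$. Let $j$ be
the first index with $\|x_j-x\|\ge R$. For $i<j$ we have
$Q(x_i,2R)\supset Q_{xy}$, so that, by \eqref{MU},
$$
A\,\delta_q(x_i,x_{i+1}:h)\ge\min\Big\{1,\frac{t_i}{2R}\Big\}\,\delta_q(x,y:h).
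$$
Since $\sum_{i<j}t_i\ge R$, these minima add up to at least $\frac12$. Summing
over $i<j$ and taking the infimum over all chains, we obtain
$\delta_q(x,y:h)\le2A\,d_q(x,y:h)$.\bx

\subsection{Proof of part (b).}

{\it (Sufficiency.)} Suppose that \eqref{LIP} holds with $h\in L_p(\RN)$. Let
$G:=D^\beta F$ where $|\beta|=m-1$, let $e_j$ be a coordinate vector, and let
$t>0$. Since $d_q\le\delta_q$ and $q<p$,
$$
\Big|\frac{G(x+te_j)-G(x)}{t}\Big|^p\le\Big(\fint_{Q(x,t)}h^q\Big)^{p/q}
\le\fint_{Q(x,t)}h^p.
$$
By Fubini's theorem, the integral of the right-hand side over $x\in\RN$ equals
$\|h\|_p^p$. So the difference quotients have $L_p$-norm at most $\|h\|_p$. As
$t\to0$ they converge to $\partial_jG$ in the sense of distributions, and since
$p>1$ we conclude that $\|\partial_jG\|_p\le\|h\|_p$. Thus $F\in\LMP$ and
$\|F\|_{\LMP}\le C\|h\|_p$.

\medskip
{\it (Necessity.)} As in \cite{Sh2}, we majorize $\nabla^mF$ by a power of an
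$A_1$-weight. In place of the Coifman--Rochberg theorem used there, we apply
the iteration of Rubio de Francia \cite{RF}.

Let $F\in\LMP$ and $s:=(p+q)/2$, so that $n\le q<s<p$. Let $B$ be the norm of
$\Mc$ on $L_{p/s}(\RN)$, and let
$$
w:=\sum_{k=0}^\infty(2B)^{-k}\Mc^k[(\nabla^mF)^s],\qquad h_0:=w^{1/s},
$$
where $\Mc^k$ is the $k$-th iterate of $\Mc$. Then $\nabla^mF\le h_0$,
$\|h_0\|_p\le2^{1/s}\|\nabla^mF\|_p$, and $\Mc[w]\le2Bw$. The last inequality
shows that for every cube $Q$
\begin{equation}\label{A1}
\Big(\fint_Qh_0^q\Big)^{1/q}\le\Big(\fint_Qh_0^s\Big)^{1/s}
\le(2B)^{1/s}\essinf_Qh_0.
\end{equation}
Hence $\|h_0^q\|_{A_1}\le\eta:=(2B)^{q/s}$. By \eqref{SP} and \eqref{A1}, there
is a constant $C_1=C_1(n,m,p,q)$ such that, for $|\beta|=m-1$ and $x\ne y$,
$$
|D^\beta F(x)-D^\beta F(y)|\le C_1\|x-y\|\essinf_{Q_{xy}}h_0
\le\delta_q(x,y:C_1h_0).
$$
Summing this inequality along an arbitrary chain, we obtain \eqref{LIP} with
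$h:=C_1h_0$. This function satisfies $\|h^q\|_{A_1}\le\eta$ and
$\|h\|_p\le C\|F\|_{\LMP}$, and Theorem \ref{REP} follows.\bx

\end{document}
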